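# A short proof of Elbaz's theorem on Grothendieck rings of finite characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f:M\to M$ be an injection without cycles whose image omits exactly $N\ge1$ points. Elbaz proved that the Grothendieck ring of $(M,f)$ is $(\mathbb Z/N\mathbb Z)[X]$. We give a short, self-contained proof. We count a definable set one coordinate at a time, giving $M$ the size $X$. Invariance under definable bijections then reduces to one calculation: the graph of $f^k$ has size $X$ when counted in one order and $X-kN$ in the other.

## 1. Introduction

Throughout, "definable" means definable with parameters, and $M^0$ is a point. The *Grothendieck ring* $K_0(M)$ of a structure $M$ was introduced by Krajíček and Scanlon [KS] and by Denef and Loeser [DL]. As an abelian group, it is generated by symbols $[A]$ for the definable sets $A\subseteq M^n$, $n\geq 0$, subject to two relations:

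- $[A\sqcup B]=[A]+[B]$ for disjoint $A,B\subseteq M^n$;
- $[A]=[B]$ if there is a definable bijection $A\to B$.

The product is $[A][B]=[A\times B]$, and the unit is the class of a point.

**Theorem** (Elbaz [E, Theorems 1.3 and 1.4]). *Let $N\ge1$ and let $f:M\to M$ be an injection such that $|M\setminus f(M)|=N$ and $f^k(x)\ne x$ for all $x\in M$ and $k\ge1$. Then, for the structure $(M,f)$, there is a ring isomorphism*
$$(\mathbb Z/N\mathbb Z)[X]\longrightarrow K_0(M),\qquad X\longmapsto[M].$$

Such structures exist for every $N$: take $M=\mathbb N$ and $f(x)=x+N$.

**Previous work.** Kuber [K] computed the Grothendieck rings of modules, some of which have additive torsion. Elbaz's theorem settled the existence of nonzero Grothendieck rings of finite characteristic, and hers is the only proof of it that I know. It eliminates quantifiers by back-and-forth, and then develops a Noetherian topology and a dimension theory [E, §§3–5]. Most of the remaining work goes into injectivity. Definable injections are cut into normal pieces, the images of these pieces are computed, and the resulting decompositions are compared by induction on dimension [E, §§6–8].

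**What is new.** The contribution of this note is a simpler proof of the full theorem. We write down the inverse isomorphism as an iterated integral and check that it is well defined by a calculation in $M^2$. This needs no topology, no dimension theory and no description of definable maps. The same integral gives quantifier elimination, so no outside result is used. The proof also shows that $A\mapsto[A]$ is a strong Euler characteristic (§6), which is not stated in [E].

**Sources of the ideas.** The simple sets below are those of [E]. Constructing an Euler characteristic one coordinate at a time goes back to Hadwiger [H] in convex geometry; see also [KR]. Viewing it as an integral is due to Viro [V] and Schapira [S]. The Fubini property for Euler characteristics of definable sets is studied in [KS], [C] and [M]. In particular, Morrow [M] compares the two iterated integrals of a graph with respect to a given Euler characteristic. Here we use that comparison to construct one.

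## 2. Eliminating a variable

Fix $(M,f)$ as in the theorem. The set $M$ is infinite. Since $M\setminus f^k(M)$ is the disjoint union of the sets $f^j(M\setminus f(M))$ for $0\le j<k$, we have
$$|M\setminus f^k(M)|=kN\qquad(k\ge0).\tag{1}$$

A *term* is an expression $f^k(z)$, where $k\ge0$ and $z$ is a variable or an element of $M$. A subset of $M^n$ is *simple* if it is the solution set of a finite, possibly empty, system of equations between terms. It is *constructible* if it is a finite Boolean combination of simple sets.

Simple sets include $M^n$ and are closed under finite intersections. The identities $\mathbf 1_{A\cap B}=\mathbf 1_A\mathbf 1_B$ and $\mathbf 1_{M^n\setminus A}=1-\mathbf 1_A$ therefore express the indicator function of any constructible set $A$ as a finite sum
$$\mathbf 1_A=\sum_j c_j\mathbf 1_{S_j},\qquad c_j\in\mathbb Z,\quad S_j\text{ simple}.\tag{2}$$

**Lemma 1.** *Let $S\subseteq M^n\times M$ be simple, and let $D\subseteq M^n$ be its projection. Then $D$ is constructible, and either $S=D\times M$ or the projection $S\to D$ is bijective.*

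*Proof.* Assume $S\neq\varnothing$, and call the last variable $y$. Since $f$ has no cycles, any equation $f^k(y)=f^l(y)$ in the system has $k=l$ and can be dropped. If $y$ no longer occurs, then $D$ is simple and $S=D\times M$.

Otherwise, choose an equation $f^k(y)=t$, where $t$ does not involve $y$. Given this equation, any other equation $f^l(y)=s$ is equivalent to $f^l(t)=f^k(s)$, by applying the injection $f^k$ to both sides. So the system is equivalent to $f^k(y)=t$ together with a system $\Sigma$ not involving $y$. Thus $y$ is unique when it exists, and $D$ is defined by $\Sigma$ and the condition $t\in f^k(M)$. By (1), this condition excludes finitely many values of $t$, so $D$ is constructible. ∎

Taking $n=0$, we see that a simple subset of $M$ is either $M$ or has at most one point.

## 3. The integral

If $u:M\to\mathbb Z[X]$ equals a constant $c$ outside a finite set, put
$$\int u(y)\,dy=cX+\sum_{y\in M}\bigl(u(y)-c\bigr)\in\mathbb Z[X].$$
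The constant $c$ is unique because $M$ is infinite. The integral is $\mathbb Z[X]$-linear, and functions that are pointwise congruent modulo $N$ have congruent integrals. For finite $F\subseteq M$,
$$\int\mathbf 1_F=|F|,\qquad\int\mathbf 1_{M\setminus F}=X-|F|.\tag{3}$$

Let $\mathcal C_n$ be the $\mathbb Z[X]$-module of functions $M^n\to\mathbb Z[X]$ spanned by the indicators of simple sets. By (2), it contains the indicators of all constructible subsets of $M^n$. Permuting the variables preserves $\mathcal C_n$, and fixing the values of $r$ variables sends $\mathcal C_n$ into $\mathcal C_{n-r}$.

In the two cases of Lemma 1, the integral $\int\mathbf 1_S(x,y)\,dy$ is defined for every $x\in M^n$ and equals $X\mathbf 1_D(x)$ or $\mathbf 1_D(x)$, respectively. By linearity, *integration in any one variable is defined on $\mathcal C_{n+1}$ and maps it into $\mathcal C_n$.* So a function in $\mathcal C_n$ can be integrated over all its variables, in any order.

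**Lemma 2.** *Every definable set is constructible.*

*Proof.* Atomic formulas define simple sets, so it suffices to show that the projection of a constructible set $A\subseteq M^n\times M$ is constructible. Put $v(x)=\int\mathbf 1_A(x,y)\,dy$. Each fibre of $A$ is finite or cofinite, so by (3) the projection is $\{x:v(x)\ne0\text{ in }\mathbb Z[X]\}$. Since $v\in\mathcal C_n$, the value $v(x)$ depends only on which of finitely many simple sets contain $x$. The projection is therefore a Boolean combination of those sets. ∎

## 4. Fubini's theorem modulo $N$

**Lemma 3.** *Modulo $N$, the iterated integral of $u\in\mathcal C_n$ does not depend on the order of integration.*

*Proof.* First let $n=2$. By linearity we may take $u=\mathbf 1_S$ with $S$ simple. If $S=U\times V$ with $U,V$ simple, both orders give $(\int\mathbf 1_U)(\int\mathbf 1_V)$.

Otherwise $S$ has at least two points, and one of its equations involves both variables. After cancelling powers of $f$ and possibly swapping the variables, this equation reads $y=f^k(x)$. Substituting it into the others gives $S=\{(x,f^k(x)):x\in U\}$ with $U\subseteq M$ simple. As $U$ has at least two points, $U=M$. So $S$ is the graph of $f^k$, and (1) and (3) give
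$$\int\!\Big(\int\mathbf 1_S\,dy\Big)dx=\int\mathbf 1_M=X,\qquad
\int\!\Big(\int\mathbf 1_S\,dx\Big)dy=\int\mathbf 1_{f^k(M)}=X-kN.$$
These agree modulo $N$.

For general $n$, it suffices to exchange two consecutive integrations. Carry out the integrations that precede these two, and fix the values of the variables to be integrated after them. What remains is a function in $\mathcal C_2$. By the case $n=2$, the two orders therefore give pointwise congruent functions of the later variables. The later integrations preserve this congruence. ∎

## 5. Proof of the theorem

Put $R=(\mathbb Z/N\mathbb Z)[X]$. In $K_0(M)$ we have $[M]=[f(M)]=[M]-N$, so $N=0$. Hence there is a ring homomorphism $\pi:R\to K_0(M)$ with $\pi(X)=[M]$.

**Surjectivity.** We show by induction on $n$ that $[A]\in\pi(R)$ for every definable $A\subseteq M^n$. For $n=0$, the class is $0$ or $1$.

For $A\subseteq M^{n+1}$, use Lemma 2 to write $\mathbf 1_A$ as in (2). Then $[A]=\sum_jc_j[S_j]$, because each atom of the finite Boolean algebra generated by $A$ and the $S_j$ occurs with the same multiplicity on both sides. By Lemma 1, each $[S_j]$ equals $[D_j][M]$ or $[D_j]$ for some definable $D_j\subseteq M^n$. So $[A]\in\pi(R)$ by induction.

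**Injectivity.** For a definable set $A$, let $\chi(A)\in R$ be the iterated integral of $\mathbf 1_A$, reduced modulo $N$. It exists by Lemma 2, is independent of the order by Lemma 3, and is additive on disjoint unions by linearity.

Let $\Gamma\subseteq M^n\times M^m$ be the graph of a definable bijection $A\to B$. For $x\in M^n$, the fibre of $\Gamma$ over $x$ is a point if $x\in A$ and is empty otherwise. Integrating $\mathbf 1_\Gamma$ over the last $m$ variables therefore gives $\mathbf 1_A$. In the same way, integrating it over the first $n$ variables gives $\mathbf 1_B$. Hence
$$\chi(A)=\chi(\Gamma)=\chi(B).$$
Thus $\chi$ induces an additive map $K_0(M)\to R$. Since $\chi(M^n)=X^n$ for all $n\ge0$, the composite $\chi\circ\pi$ is the identity of $R$. So $\pi$ is injective, and the theorem is proved. ∎

## 6. A by-product

The following says that $A\mapsto[A]$ is a *strong* Euler characteristic in the sense of [KS].

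**Corollary.** *If all fibres of a definable map $g:A\to B$ have the same class $c\in K_0(M)$, then $[A]=c\,[B]$.*

*Proof.* Let $\Gamma$ be the graph of $g$. Integrating $\mathbf 1_\Gamma$ over the target variables gives $\mathbf 1_A$. Integrating it over the source variables gives a function whose reduction modulo $N$ is $\chi(c)\mathbf 1_B$. By Lemma 3, $\chi(A)=\chi(c)\chi(B)$. Now apply the ring isomorphism $\pi=\chi^{-1}$. ∎
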